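\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}\,}

\begin{document}

\title{Anomalous force fluctuations in depinning at constant velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Depinning at constant velocity and at constant force are thought to share
their renormalization group flows, so that they can differ only when the
correlation length $\xi$ reaches the system size $L$. It is shown that this
is false for the force-velocity relation. For a lattice interface in any
dimension $d$, we prove that the force needed to maintain a velocity $v$
fluctuates by at least a constant times $(vL^d)^{-1/2}$, and rarely exceeds
the constant force that gives a comparable velocity. If constant force
driving scales in the usual way, it follows that the force has no scaling
form in $\xi/L$. The two modes then disagree at least up to a second length
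$L_*\sim\xi^{(4+z-3\zeta)/d}$, which is about $\xi^{1.7}$ for $d=1$ and 2.
For $L\ll L_*$ the interface moves steadily although the force is below
threshold almost all the time. The crossover is solved exactly in a mean
field model, where the bound is attained.
\end{abstract}

\maketitle

An interface in a disordered medium can be made to move in two ways. The
first is to apply a constant force $F$. Motion then sets in at a threshold
$F_c$, above which the velocity is $v\sim(F-F_c)^\theta$ and the correlation
length is $\xi\sim(F-F_c)^{-\nu}$. The renormalization group (RG) describes
this transition through a roughness exponent $\zeta$ and a dynamical exponent
$z$, with $\nu=1/(2-\zeta)$ and $\theta=\nu(z-\zeta)$~\cite{RG,Wiese}. The
second way is to prescribe the spatially averaged velocity, and to adjust the
force from one instant to the next so as to maintain it. The extremal models
of self-organized criticality~\cite{extremal,PMB}, in which only the weakest
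site moves, are the slowest case of such driving.

Paczuski, Maslov and Bak~\cite{PMB} suggested that the two modes could have
different critical behavior. Narayan~\cite{ON} argued that, wherever a
continuum description applies, their RG flows coincide, because a force with
no spatial dependence adds no loop corrections. For a $d$ dimensional
interface of linear size $L$, differences should then appear only when
$\xi\gtrsim L$. From the scaling functions in that regime he obtained the
apparent exponents of extremal models, $z_v=d+\zeta$ and
$\beta_v=(\zeta+d/2)/(\zeta+d)$. Later work has supported the equivalence of
such ensembles. It was established for the contact process in the
thermodynamic limit~\cite{HvW}. Interfaces pulled by a moving parabolic well,
which fixes only the long time average of the velocity, were found to have
finite size effects similar to those at constant force~\cite{KBFR}.

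Applied to the force itself, this picture gives
\begin{equation}
F(t)-F_c=\xi^{-1/\nu}\,\Phi ,
\label{fss}
\end{equation}
where $\xi\sim v^{-\nu/\theta}$ and the distribution of $\Phi$ depends only on
$\xi/L$. For $L\gg\xi$, $\Phi$ should be an average over $(L/\xi)^d$
independent regions. The force should then settle on the constant force curve,
with a variance
\begin{equation}
(\delta F)^2\sim\xi^{-2/\nu}(\xi/L)^d .
\label{rgvar}
\end{equation}

In this paper we show that Eqs.(\ref{fss}) and (\ref{rgvar}) both fail.
Constant velocity driving has an additional relevant variable, whose exponent
is
\begin{equation}
y=4+z-3\zeta-d .
\label{y}
\end{equation}
Numerical values of $\zeta$ and $z$~\cite{expo} give $y\approx0.7$, 1.3 and
1.7 for $d=1$, 2 and 3, and $y=2$ at $d=4$. The variance of the force exceeds
Eq.(\ref{rgvar}) by a factor of at least $\xi^y$, and the two force-velocity
curves cannot agree for sizes much smaller than
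\begin{equation}
L_*\sim\xi^{1+y/d}.
\label{Lstar}
\end{equation}
These conclusions follow from two inequalities, which are proved without any
scaling assumption. We then solve a mean field model in which the whole
crossover can be followed.

We work with the linear interface model~\cite{Lesch,PMB} on a periodic lattice
of $N=L^d$ sites, with $L\ge3$. The heights $h_x$ are integers, initially zero.
Each cell $(x,h)$ has an independent pinning strength $\eta(x,h)$, which may be
taken to be Gaussian. We use only that its density is positive everywhere, that
$\langle e^{|\eta|}\rangle$ is finite, and that the density of $\eta$ modulo 1
is bounded by some $\rho$. The threshold of site $x$ is
\begin{equation}
\sigma_x=\eta(x,h_x)-\kappa_x,\qquad
\kappa_x=\sum_{x'\sim x}(h_{x'}-h_x).
\end{equation}
In one time step, every site with $\sigma_x\le F$ advances by one unit. To
impose the velocity $v=k/N$, we take $F(t)$ to be the $k$th smallest
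threshold~\cite{foot1}, so that a set $A$ of exactly $k$ sites moves. We allow
$1\le k\le N/2$; the case $k=1$ is extremal dynamics.

Angular brackets denote disorder averages. The symbols $\PP$ and ${\rm E}$
denote probabilities and averages over both the disorder and the time
$0\le t<T$, with terms that vanish as $T\to\infty$ dropped. Constants called
$C$ may change from line to line, but never depend on $L$ or $v$.

For comparison, drive an initially flat interface on the same lattice with a
constant force $f$. Let $\tau(f)$ be the time its mean height takes to advance
by $H=2LN^2$. The measured velocity is $V(f)=H/\tau(f)$, which is zero if the
interface stops first. Our first result is that, for every $f$,
\begin{equation}
\PP(F\ge f)\le\Big\langle\min\Big\{1,{2v\over V(f)}\Big\}\Big\rangle
+{C\over N}.
\label{one}
\end{equation}
Our second result is that for every $\epsilon>0$ there is an $a_\epsilon>0$,
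independent of $L$, $v$ and $f$, such that
\begin{equation}
\PP\Big(f-{a_\epsilon\over\sqrt{vL^d}}\le F\le f\Big)\le\epsilon .
\label{two}
\end{equation}
Thus the force seldom rises above a value $f$ for which $V(f)\gg v$, and it
cannot stay close to that value either.

We first obtain some bounds on the motion that are uniform in $L$ and $v$. Let
$\overline X$ be the average of $X_x$ over all sites, and $[X]_A$ its average
over the $k$ sites that are about to move. By time $T$ the interface has
uncovered $N+kT$ cells. The strength of each is independent of the history that
led to it, and no cell is vacated twice. Therefore, for any function
$\phi\ge0$,
\begin{equation}
\EE[\phi(\eta)]_A\le\langle\phi(\eta)\rangle .
\label{count}
\end{equation}
Next, let ${\cal E}$ be half the sum of $(h_x-h_{x'})^2$ over bonds. In one
step ${\cal E}$ changes by $-k[\kappa]_A$, plus half the number of bonds that
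join $A$ to its complement. The second term is at most $dk$. Since ${\cal E}$
starts at zero and is never negative,
\begin{equation}
\EE[\kappa]_A\le d .
\label{energy}
\end{equation}

Now define $\Delta=\overline{|\sigma-F|}$ and $D=\overline\sigma-[\sigma]_A$.
The thresholds are at most $F$ on $A$ and exceed $F$ elsewhere. Since
$2v\le1$,
\begin{equation}
\Delta=\overline\sigma-F+2v\,(F-[\sigma]_A)\le D .
\label{ident}
\end{equation}
The curvatures sum to zero, so $\overline\sigma=\overline\eta$ and
$|F-\overline\eta|\le\Delta$. It follows that
\begin{equation}
0\le F-[\sigma]_A\le2D,\qquad
\overline{|\kappa|}\le2\Delta+2\overline{|\eta|},
\label{aux}
\end{equation}
where the second bound uses $|\kappa|\le|\eta|+|\sigma-F|+|F|$.

The interface lingers at strong pins, so $\overline{|\eta|}$ needs a separate
estimate~\cite{CDL}. Let $Z$ be the supremum of
$\overline{|\eta|}-\overline{|\kappa|}/8$ over {\it all\/} configurations with
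mean height $vt$. Such a configuration is determined by its $N$ integer
curvatures, and it samples $N$ independent strengths. Replacing the supremum by
a sum gives $\langle e^{NZ}\rangle\le e^{NC_0}$, where
$e^{C_0}=\langle e^{|\eta|}\rangle\sum_{n=-\infty}^{\infty}e^{-|n|/8}$. Hence
$\langle(Z-C_0)_+\rangle\le1/N$. The definition of $Z$ and Eq.(\ref{aux}) give
\begin{equation}
\overline{|\eta|}\le(\Delta+4Z)/3 .
\label{etabar}
\end{equation}
Inserting this in $D=\overline\eta-[\eta]_A+[\kappa]_A$ and using
$\Delta\le D$, we find
\begin{equation}
D\le2Z+\tfrac32\big([\,|\eta|\,]_A+[\kappa]_A\big).
\end{equation}
By Eqs.(\ref{count}) and (\ref{energy}), $\EE D\le C$. The same is then true of
$\EE\Delta$ and $\EE\overline{|\eta|}$. On $A$ we have
$|\kappa|\le|\eta|+|F|+(F-\sigma)$, and so Eq.(\ref{aux}) yields
\begin{equation}
\EE|F|+\EE\overline{|\kappa|}+\EE[\,|\kappa|\,]_A\le C .
\label{apriori}
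\end{equation}
Equations (\ref{ident})--(\ref{etabar}) also imply $F\le4Z/3+4vD$. With
$C_1=4C_0/3$ and $1/N\le v$,
\begin{equation}
\EE(F-C_1)_+\le Cv .
\label{tail}
\end{equation}
Finally, let $w=\max h-\min h$. The highest and lowest sites are joined by at
most $dL/2$ bonds, so $w^2\le dL\,{\cal E}$ by the Schwarz inequality. Also
${\cal E}=-\frac12\sum_x(h_x-\min h)\kappa_x\le\frac12wN\overline{|\kappa|}$.
Thus $\EE w\le CLN$, and
\begin{equation}
\PP(w>H/2)\le C/N .
\label{width}
\end{equation}

Equation (\ref{one}) now follows from the no-passing rule~\cite{Middleton}: if
$h\ge g$ everywhere, and $h$ is driven at least as hard as $g$, then $h\ge g$
after the step. (At a site where the two touch, they share the same pin and $h$
has the larger curvature.) Consider the $B=\lceil H/2v\rceil$ steps that begin
at time $s$, and suppose that $w(s)\le H/2$. Then $h(s)$ lies on or above the
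flat interface at height $h_0=\lceil vs\rceil-H/2$. Let $g(n)$ be that flat
interface after $n$ steps at the constant force $f$, in the same disorder. Let
$n(t)$ be the number of steps in $[s,t)$ with $F\ge f$. The remaining steps can
only advance $h$, so by induction
\begin{equation}
h(t)\ge g(n(t)).
\end{equation}
For $t<s+B$, the mean height $vt$ is less than $h_0+H$. Consequently at most
$\tau$ of the $B$ steps have $F\ge f$, where $\tau$ is the time $g$ needs to
advance by $H$. This time is distributed as $\tau(f)$, and
$\tau/B\le2v\tau/H$. Averaging over $s$ and the disorder, and using
Eq.(\ref{width}), we obtain Eq.(\ref{one}).

To prove Eq.(\ref{two}), let $J=[f-\delta,f]$ with $\delta\le1$, and fix a
large number $K$. If $|f|>K+1$, Eq.(\ref{apriori}) already gives
$\PP(F\in J)\le C/K$, so assume that $|f|\le K+1$. Let $Q$ be the number of
thresholds below $f-\delta$, and $M$ the number of moving sites whose
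thresholds lie in $J$. If $F\in J$, then
\begin{equation}
M=k-Q\ge1 .
\end{equation}
For any $m>0$, therefore, either $M\ge m$, or $k-Q$ is one of the positive
integers less than $m$. We show that both are unlikely.

Since the curvatures are integers, a threshold can lie in $J$ only if the
corresponding $\eta$ lies in $J$ modulo 1. Equation (\ref{count}) gives
$\EE M\le\rho k\delta$, and hence
\begin{equation}
\PP(M\ge m)\le\rho k\delta/m .
\label{flux}
\end{equation}
This bound involves $k$ and not $N$. Many pinned sites may have thresholds in
$J$, but the feedback can use them up only as fast as the motion replaces them.

For the other possibility, condition on the whole history except the $k$
strengths uncovered in the previous step. By Eq.(\ref{apriori}), that step had
$[\,|\kappa|\,]_A\le K$ except with probability $C/K$. In that case at least
half of the sites that have just moved now have $|\kappa_x|\le2K+2d$. Each of
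them is counted in $Q$ if its new strength is less than $f-\delta+\kappa_x$.
The probability of this lies between $p$ and $1-p$, where $p>0$ depends on $K$
but not on $L$ or $v$. Thus $Q$ is a constant plus a sum of independent
zero-one variables, with total variance $\Sigma^2\ge kp/4$. A zero-one variable
of mean $p_x$ has a characteristic function of modulus at most
$\exp[-2p_x(1-p_x)\sin^2(q/2)]$. The conditional probability of any particular
value of $Q$ is therefore at most
\begin{equation}
\int_{-\pi}^{\pi}{dq\over2\pi}\,e^{-2\Sigma^2q^2/\pi^2}
\le{1\over\Sigma}\le{2\over\sqrt{kp}} .
\end{equation}
Summing over fewer than $m$ values, adding Eq.(\ref{flux}), and choosing
$m=k^{3/4}\delta^{1/2}$, we find
\begin{equation}
\PP(F\in J)\le{C\over K}
+\Big(\rho+{2\over\sqrt p}\Big)\big(\delta\sqrt k\,\big)^{1/2}.
\end{equation}
Taking first $K$ large and then $\delta\sqrt k$ small proves Eq.(\ref{two}).

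We now compare these results with the scaling predictions. Setting
$\epsilon=1/2$ in Eq.(\ref{two}) gives
\begin{equation}
(\delta F)^2\ge{a_{1/2}^2\over8\,vL^d}.
\label{var}
\end{equation}
With $v\sim\xi^{\zeta-z}$, this is larger than Eq.(\ref{rgvar}) by a factor of
order $\xi^y$, however large $L/\xi$ may be. Equation (\ref{two}) also shows
that $\Phi$ in Eq.(\ref{fss}) has no limiting distribution: at fixed $\xi/L$,
its spread grows at least as $L^{y/2}$.

To locate the force relative to $F_c$, we make the usual assumption about
{\it constant force\/} driving. This is that for bounded $f>F_c$, whenever the
correlation length is smaller than $L$ by a power of $L$, $V(f)$ is at least a
constant times $(f-F_c)^\theta$ in all but a fraction $O(1/N)$ of the
samples~\cite{foot2}. Equation (\ref{one}) then becomes
\begin{equation}
\PP(F\ge f)\le Cv\,(f-F_c)^{-\theta}.
\label{upper}
\end{equation}
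Define $v_*$ and $f_*$ by
\begin{equation}
v_*=N^{-\theta/(2+\theta)},\qquad
f_*-F_c=v_*^{1/\theta}=(v_*N)^{-1/2}.
\end{equation}
Since $(2+\theta)/\nu=d+y$, the correlation length at $f_*$ is $L^{d/(d+y)}$,
so Eq.(\ref{upper}) applies there. For $v\ll v_*$ it gives
$\PP(F\ge f_*)\le Cv/v_*\ll1$, while $f_*-F_c\ll(vN)^{-1/2}$. Combining this
with Eq.(\ref{two}) at $f=f_*$, we obtain
\begin{equation}
\PP\Big(F\le F_c-{a_\epsilon\over2\sqrt{vL^d}}\Big)\ge1-\epsilon-o(1)
\label{main}
\end{equation}
as $v/v_*\to0$, for every $\epsilon>0$. The condition $v\ll v_*$ is the same as
$L\ll L_*$, with $L_*$ given by Eq.(\ref{Lstar}). Numerically, $1+y/d$ is about
1.7 for $d=1$ and 2, and 1.6 for $d=3$.

For $\xi\ll L\ll L_*$ the system contains many correlation volumes, and a
constant force would have to exceed $F_c$ by about $v^{1/\theta}$ to produce
the velocity $v$. Yet the force that holds the velocity fixed is almost always
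{\it below\/} $F_c$, and by much more than $v^{1/\theta}$. Equation
(\ref{main}) also covers $\xi\gg L$. There the reasoning of Ref.~\cite{ON}, that
only the combination $k=vL^d$ should matter, would turn Eq.(\ref{fss}) into
$F_c-F\sim k^{-(2-\zeta)/(d+\zeta-z)}$, with an exponent close to 1. The true
exponent is at most $1/2$.

The effect survives time averaging. For $d\le3$, where $\theta<1$, integrating
Eq.(\ref{upper}) from $f_*$ to $C_1$ and adding Eq.(\ref{tail}) gives
$\EE(F-f_*)_+\le Cv$. For $v\ll v_*$, Eq.(\ref{two}) with $\epsilon=1/4$ shows
that $F<f_*-a_{1/4}/\sqrt k$ at least half the time. Hence
\begin{equation}
\EE F\le f_*+Cv-{a_{1/4}\over2\sqrt{vL^d}} .
\end{equation}
The mean force is thus below $F_c$ whenever $L^d\ll v^{-3}$. For $d=2$ and 3
this range extends well into $L\gg\xi$, since there
$\xi^d\sim v^{-d/(z-\zeta)}$ with $d/(z-\zeta)\approx2.5$ and 2.1.

In mean field theory one can show that $(vL^d)^{-1/2}$ is the actual size of
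the effect. We use a parallel version of the random neighbor extremal
model~\cite{FSB}. There are $N$ thresholds in $[0,1]$. If $n$ of them are at
most $F$, these sites move and draw new uniform thresholds. Each of the other
sites is kicked independently with probability $n/N$, and then also draws a new
threshold. At constant force and $N\to\infty$, the fraction of moving sites
obeys $v_{t+1}=Fv_t(2-v_t)$. The force-velocity curve is
\begin{equation}
F(v)=1/(2-v),
\end{equation}
so that $F_c=1/2$ and $\theta=1$. Linearizing about the fixed point, with the
binomial noise included, gives a relative variance $3/(4Nv^2)$ for the velocity
at small $v$. The criterion $L\gg\xi$ therefore reads $N\gg v^{-2}$.

At constant velocity, $n=k$. Let $k+U_t$ be the number of thresholds not
exceeding $f$, so that $F(t)>f$ exactly when $U_t<0$. Then
\begin{equation}
U_{t+1}=(U_t)_++X_t-k-R_t .
\end{equation}
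Here $R_t$ counts those of the $(U_t)_+$ waiting sites that are kicked, and
$X_t$ counts the new thresholds not exceeding $f$. The $X_t$ are independent
from step to step. Each is a sum of two binomial variables, with parameters
$(k,f)$ and $(N-k,vf)$. In the steady state $U$ returns to negative values, so
iterating backwards gives
\begin{equation}
U_t=\max_{n\ge1}\sum_{j=1}^{n}(X_{t-j}-k-R_{t-j}).
\label{lindley}
\end{equation}
Set $f=F(v)-u\sqrt{3/16k}$ with $u>0$, and let $k\to\infty$ and $v\to0$ in any
manner. Then $(X_t-k)/\sqrt{3k/4}$ tends to a Gaussian of mean $-u$ and unit
variance.

Dropping $R$ in Eq.(\ref{lindley}) bounds $U$ by the maximum of a random walk
with negative drift. The positive part of this maximum has a mean no larger
than the step variance divided by twice the magnitude of the
drift~\cite{Kingman}, which is $O(\sqrt k)$. Hence
$\langle R\rangle=v\langle U_+\rangle=o(\sqrt k)$, and $R$ is negligible in any
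fixed number of terms. By Kolmogorov's maximal inequality, applied to dyadic
blocks, the sums with $n>n_0$ are all negative except with probability
$O(1/u^2n_0)$. Thus $\PP(U<0)$ tends to the probability that the limiting
Gaussian walk stays negative. For a walk $S_n$, the probability that
$S_n\le0$ for all $n\ge1$ is
$\exp[-\sum_n{\rm Prob}(S_n>0)/n]$~\cite{Spitzer}. We conclude that
\begin{gather}
\PP\Big(F>F(v)-{\sqrt3\,u\over4\sqrt{vN}}\Big)\to\Psi(u),\nonumber\\
\Psi(u)=\exp\Big[-\sum_{n=1}^\infty{1\over2n}\,
{\rm erfc}\big(u\sqrt{n/2}\,\big)\Big].
\label{psi}
\end{gather}
The same function is known from queues with many servers~\cite{JMM}. It rises
from 0 to 1 as $u$ goes from 0 to $\infty$, so the force lies below $F(v)$ by an
amount of order exactly $(vN)^{-1/2}$. Since $F(v)-F_c\simeq v/4$, the fraction
of time spent above threshold is
\begin{equation}
\PP(F>F_c)\simeq\Psi\big(\sqrt{Nv^3/3}\,\big).
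\end{equation}
The two driving modes therefore agree if and only if $N\gg v^{-3}$. This is
Eq.(\ref{Lstar}) with $d=4$ and $y=2$.

A heuristic estimate indicates what the RG argument leaves out. Avalanches of
linear size $l$ cause relative velocity fluctuations
$(l^{d+\zeta-z}/k)^{1/2}$. Cancelling them takes a change in force of
$l^{-1/\nu}$ times this amount, that is, $\delta F\sim k^{-1/2}l^{-y/2}$. At
$l=\xi$ this reproduces Eq.(\ref{rgvar}), but since $y>0$ the smallest
avalanches dominate. The corrections due to the constraint do carry a factor
$L^{-d}$, but in the force it is not compensated by $\xi^d$ alone. The estimate
suggests that our bound is sharp in finite dimensions too, although we have not
proved this. Our proof also relies on pinned sites being at rest, and does not
cover smooth pinning potentials, in which they can recoil. Nor does it bear on
$z_v$ and $\beta_v$, which describe the interface and not the force.

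In summary, we have proved that the force that drives a lattice interface at
constant velocity has fluctuations of order at least $(vL^d)^{-1/2}$, in every
dimension and at every velocity $v\le1/2$. They are too large to be described
by scaling functions of $\xi/L$. Given the usual scaling at constant force,
they keep the force below threshold almost all the time for $L\ll L_*$, a
length that exceeds $\xi$ by a power. A measurement of $F_c$ or $\theta$ with
the velocity held fixed at every step therefore needs much larger systems than
the criterion $L\gg\xi$ suggests.

\begin{thebibliography}{99}
\bibitem{foot1}
Ties have probability zero. Any force between the $k$th and $(k+1)$th
thresholds gives the same motion. With such a choice the proofs are unchanged,
except that $k-Q=0$ must also be allowed. This adds a term $2/\sqrt{kp}$, so
that Eq.(\ref{two}) holds for all sufficiently large $k$.
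\bibitem{foot2}
A finite system at constant force is eventually stopped by a rare
configuration, which is why $V$ is measured over a finite distance. Under the
usual scaling, the chance of this in a distance polynomial in $L$ is
exponentially small in $(L/\xi)^d$, up to a polynomial factor.
\end{thebibliography}

\end{document}
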